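# Exact ground states of the Gross-Pitaevskii-Poisson plasma: the uniform mixture and straight stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states (GSs) of a neutral condensate of cations and anions, described by two Gross-Pitaevskii equations coupled to the Poisson equation. On numerical and variational evidence, Sakaguchi and Malomed proposed that the GS above the modulational-instability threshold is a density wave. We prove this, in every dimension and against all competing states, in two regimes. One is a band of densities above the threshold, for all repulsive immiscible contact interactions. The other extends to any prescribed multiple of the critical density, provided that the immiscibility is weak enough, and contains waves of arbitrarily deep modulation. In both regimes, straight periodic stripes are the only states with the lowest energy density, and no constant depends on the size or shape of the box. Up to the threshold, the uniform mixture is the only GS. The transition is continuous, and its amplitude law is found exactly. In one dimension, with nonzero self-repulsion, periodicity holds at every chemical potential above the threshold.

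## I. Introduction and the model

Sakaguchi and Malomed [1] introduced a Gross-Pitaevskii-Poisson (GPP) model for a condensate of ions with charges $\pm q$. Its energy density is

$$
\mathcal E=\Big\langle \frac12\sum_\pm|\nabla\psi_\pm|^2+\frac g2\sum_\pm|\psi_\pm|^4+G|\psi_+\psi_-|^2+\frac{|\nabla\phi|^2}{8\pi}\Big\rangle,\qquad \nabla^2\phi=-4\pi q\,(|\psi_+|^2-|\psi_-|^2).\tag{1}
$$

Brackets denote the average over a periodic box, which may be any flat torus of any dimension $d$. We take $\psi_\pm\in H^1\cap L^4$, $q>0$ and $G>g\ge0$. A GS minimizes $\mathcal E$ at a fixed density $n=\langle|\psi_+|^2\rangle=\langle|\psi_-|^2\rangle$.

Reference [1] located the modulational instability (MI) of the uniform state, and computed density waves in one dimension (1D) and stripes in 2D. The waves had lower energy than the uniform state, and were therefore proposed as GSs. Such a comparison does not exclude lattices, bent layers or aperiodic patterns. Nor does it exclude a first-order transition below the MI threshold.

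Exact results are available for related models. Periodicity in 1D was proved for scalar functionals by Müller [2] and by Giuliani, Lebowitz and Lieb [3]. Global minimality of uniform states in scalar models was studied in [4]. Lewin and Nam [5] proved that the uniform state of certain nonlocal Gross-Pitaevskii equations ceases to be a GS at high density. For $d\ge2$ and rapidly decaying repulsion, stripes are known to be optimal for an anisotropic diffuse-interface energy [6] and an isotropic sharp-interface energy [7].

The closest work is that of Reggiani [8,9]. He proved that lamellae minimize the isotropic Ohta-Kawasaki energy, whose repulsion is Coulombic, in its sharp-interface form. There the order parameter takes only the values $\pm1$ and the optimal state is explicit. In (1) the order parameter is smooth and has two components, and the optimal wave is not known in closed form.

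Define

$$
n_{\rm cr}=\frac{8\pi q^2}{(G-g)^2},\qquad \nu=\frac{G-g}{G+g}\in(0,1].\tag{2}
$$

The value $n_{\rm cr}$ is the MI threshold given by the dispersion relation of [1]. The formula printed there lacks the square in the denominator, which does not affect its examples with $G-g=1$.

**Theorem 1.** If $n\le n_{\rm cr}$, the uniform state is the only GS in every box, up to constant phases. If $n>n_{\rm cr}$, it is not a GS in large cubes.

**Theorem 2 (main result).** There is an absolute constant $\epsilon_0>0$, and for every $K>1$ there is $\nu_K>0$, with the following property. Suppose that either

- (a) $n_{\rm cr}<n\le(1+\epsilon_0)n_{\rm cr}$, with any $\nu\in(0,1]$; or
- (b) $n_{\rm cr}<n\le Kn_{\rm cr}$ and $\nu\le\nu_K$.

Then there are positive, nonconstant, $l$-periodic functions $u_\pm(x)$, with $u_-(x)=u_+(x+l/2)$ and $\langle u_\pm^2\rangle=n$, such that

$$\mathcal E[\psi_+,\psi_-]\ge\mathcal E[u_+,u_-]$$

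for every state of density $n$, in every box and every dimension. Equality holds only for $\psi_\pm=e^{i\chi_\pm}u_\pm(\mathbf n\cdot\mathbf x+x_0)$, with constants $\chi_\pm,x_0$ and a unit vector $\mathbf n$. As $n\downarrow n_{\rm cr}$,

$$
u_\pm=\sqrt n\pm\mathcal A\cos\frac{2\pi x}{l}+O(\mathcal A^2),\qquad \mathcal A^2=\frac{4(3G-g)}{15G+g}(n-n_{\rm cr})+O\big((n-n_{\rm cr})^2\big).\tag{3}
$$

Thus the stripes are the only GSs in any box that fits their period. Stretching them slightly shows that they also give the GS energy density in the thermodynamic limit.

**Theorem 3.** Let $d=1$, $g>0$ and $\mu>(G+g)n_{\rm cr}$. The infimum of $\mathcal E-2\mu n$ over all neutral states and all box lengths is attained. Every state attaining it consists of congruent, mirror-symmetric layers of alternating charge.

Section II proves Theorems 1 and 3, and reduces Theorem 2 to an inequality in three real variables. Section III proves that inequality, using monotonicity properties derived in the Appendix. Section IV states what remains open.

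## II. Spatially periodic states

### A. Stationary equations

We first work at a fixed chemical potential $\mu=(G+g)n_0$, among neutral states. Replacing $\psi_\pm$ by $|\psi_\pm|$ does not raise the energy. If the moduli are positive, it lowers the energy unless the phases are constant. Hence we take $\psi_\pm\ge0$.

Measure lengths in units of $(32\pi q^2n_0)^{-1/4}$, and put

$$
X=(X_1,Q)=\frac{(\psi_++\psi_-,\ \psi_+-\psi_-)}{\sqrt{n_0}}=2\sqrt\rho\Big(\cos\frac\vartheta2,\sin\frac\vartheta2\Big),
$$

$$
\eta=\rho-1,\qquad m=\tfrac12X_1Q=\rho\sin\vartheta,\qquad b=2\sqrt{n_0/n_{\rm cr}}.
$$

The field $X$ takes values in the wedge $|Q|\le X_1$. Substitution gives $\mathcal E-2\mu n+(G+g)n_0^2=(2\pi q^2n_0^3)^{1/2}\mathcal F$, where

$$
\mathcal F=\langle|\nabla X|^2+V(X)+|E|^2\rangle,\qquad V=\frac b\nu\eta^2-bm^2,\qquad E=-\nabla\Phi,\quad\nabla\cdot E=m.\tag{4}
$$

The uniform state $X=(2,0)$ has $\mathcal F=0$. Below, $\partial$ is the gradient with respect to $X$, and $C$ denotes positive constants independent of the box. We also allow $\nu=0$. This means that $\rho\equiv1$ is imposed, $V=-bm^2$, and $\partial$ is taken along the circle $\rho=1$.

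The 1D stationary equations are

$$
2X''=\partial V+2\Phi\,\partial m,\qquad R'=m,\qquad\Phi'=-R.\tag{5}
$$

We call a solution in the interior of the wedge a *profile* if it has the following properties.

- $X$ and $\Phi$ are even about $x=0$. About $x=\ell$, $X_1$ is even, while $Q$ and $\Phi$ are odd.
- $m'<0$ on $(0,\ell]$, and $m''(0)<0$.
- $\langle|X'|^2\rangle=\langle R^2\rangle$. This expresses stationarity of $\mathcal F$ with respect to the period $4\ell$.

Let $-e$ be the value of $\mathcal F$ on a profile. Equations (5) have the first integral

$$
|X'|^2=R^2+V+2m\Phi+e,\tag{6}
$$

whose constant is found by averaging and using $\langle m\Phi\rangle=\langle R^2\rangle$. We also define

$$
D(x)=2\int_0^x(R^2-|X'|^2)\,dx,\qquad\mathcal O=\{(X(x),|R(x)|):x\in\mathbb R\}.
$$

The function $D$ is odd about both $0$ and $\ell$, and $D=O(x^3)$ at $0$. We call $\mathcal O$ the orbit.

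### B. The uniformly mixed state

Integration by parts gives $\langle|\nabla Q|^2+|E|^2\rangle=\langle|\nabla Q+E|^2+2mQ\rangle$. Direct expansion gives

$$
U:=2\eta^2-2m^2+2mQ=\tfrac18\big[Q^2-(X_1-2)^2\big]^2+X_1(X_1-2)^2.\tag{7}
$$

In the wedge, $U\ge0$, with equality only at $(2,0)$. For $b\le2$ and $\nu\le1$ it follows that $\mathcal F\ge(b/2)\langle U\rangle$. Taking $n_0=n$ proves the first part of Theorem 1.

For the second part, take $\rho=1$ and $\vartheta=\delta\cos kx$. Then $\mathcal F=\frac12(k^2+k^{-2}-b)\delta^2+O(\delta^4)$, which is negative when $b>2$, $k$ is near 1 and $\delta$ is small. ∎

### C. Density waves in one dimension

The proof of Theorem 3 follows the cutting and reflection method of [2,3]. A *cell* is a configuration on some interval $(0,\ell)$ with $Q\ge0$, $Q(\ell)=0$ and field $R=\int_0^xm$. Let $-e$ be the infimum of the mean energy of cells. It is negative because $b>2$.

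Since $\nu<1$, we have $V\ge\rho^2/C-C$. Along a minimizing sequence, the means of $|X'|^2$, $\rho^2$ and $R^2$ are therefore bounded.

If $\ell\to0$, then $\sup Q\to0$, so $\langle m^2\rangle\to0$. If $\ell\to\infty$, monotonicity of $R$ gives $R((1-\theta)\ell)\le C\theta^{-1/2}$ for every $\theta\in(0,1)$. Then $m\to0$ outside a vanishing fraction of the cell, while $V\ge\max(-C,-bm^2)$. In both cases the limiting energy would be nonnegative. Hence $\ell$ stays in a compact subset of $(0,\infty)$, and an optimal cell exists by the direct method. Its reflections form a periodic state with $\mathcal F=-e$.

Now take any periodic state. On each maximal interval where $m\ne0$, subtract from $E$ its mean over that interval. This does not increase $\int E^2$, and the zero of the resulting field divides the interval into two cells, up to reflections. Where $m=0$, the integrand of (4) is nonnegative. Thus $\mathcal F\ge-e$.

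If equality holds, every cell is optimal. The state then agrees on one cell with the optimal state generated by reflecting that cell. Both solve the stationary GPP equations and are real analytic, so they agree everywhere. ∎

### D. A lower bound in any dimension

Write $r=|E|$ and $\hat E=E/r$. Let $h$ be smooth, odd and bounded, with $h''<0$ for $r>0$ and $h'''(0)<0$. The functions

$$
\omega=h-rh',\qquad\Psi=\int_0^r\omega,\qquad N=r\omega-\Psi
$$

are positive for $r>0$. The ratio $\omega^2/N$ is bounded and tends to zero as $r\to0$.

Let $F(X)$ and $T(X)$ be continuous, piecewise $C^1$ and odd in $Q$, with $|\partial F|\le C(1+|X|)$ and $|\partial T|\le C$. Define

$$
H(X,r)=e+V+r^2+m(h'F+T)-\tfrac14|h\,\partial F+r\,\partial T|^2-\frac{\omega^2}{4N}(F-m)^2.\tag{8}
$$

On a curve where the gradients jump, their values from either side may be used.

**Proposition 1.** Suppose that $H\ge0$, with zeros only on the orbit of a profile. Then $\mathcal F\ge-e$ in every box. Equality holds only for translates and rotations of that profile.

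*Proof.* We use the vector field $h(r)\hat E$ and subtract a divergence, as Reggiani [9] does for sharp interfaces. The functions $F$ and $T$ are the additional ingredients needed here.

Split the symmetric matrix $\nabla E$ relative to $\hat E$. Let $v$ be its mixed block and $B$ its transverse block. The longitudinal entry is $m-\operatorname{tr}B$, and

$$
\nabla\cdot(h\hat E)=h'm+\frac\omega r\operatorname{tr}B,
$$

$$
\nabla\cdot\Big[\frac{\Psi}{r^2}\big(mE-(E\cdot\nabla)E\big)\Big]=\frac\omega r\,m\operatorname{tr}B-\frac N{r^2}(\operatorname{tr}B)^2-W,\qquad W=\frac\omega r|v|^2+\frac\Psi{r^2}|B|^2.
$$

The right side of the second identity has zero mean for smooth gradient fields. It is quadratic in $\nabla E$, with coefficients that are bounded and continuous in $E$. By approximation, it has zero mean also for our $E\in H^1$. Subtracting it and completing the square in $\operatorname{tr}B$ gives

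$$
\langle F\,\nabla\cdot(h\hat E)\rangle\ge\Big\langle h'mF-\frac{\omega^2}{4N}(F-m)^2+W\Big\rangle.
$$

With $Z=h\,\partial F+r\,\partial T$, we also have

$$
|\nabla X|^2\ge-Z\cdot(\hat E\cdot\nabla)X-\tfrac14|Z|^2=-h\hat E\cdot\nabla F-E\cdot\nabla T-\tfrac14|Z|^2.
$$

Integration by parts now yields $\mathcal F+e\ge\langle H+W\rangle\ge0$.

If equality holds, then $(X,r)\in\mathcal O$ and $W=0$ almost everywhere. The state is a bounded minimizer in the interior of the wedge. It thus solves an analytic elliptic system and is real analytic.

Since $m$ and $r$ never vanish together on $\mathcal O$, neither vanishes identically, so both are nonzero on some ball. There $v=B=0$. Hence $\hat E$ is constant, and $r$ and $m$ depend only on $x=\hat E\cdot\mathbf x$. On $\mathcal O$, $m$ determines $X$, and $r$ determines $|m|$. The equation $r'=m$ therefore identifies the state with a translate of the profile on that ball. Analyticity extends this to the whole box. ∎

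The next lemma shows how to fit $h$, $F$ and $T$ to a profile.

**Lemma 1.** Suppose that, along the profile on $[0,\ell]$,

$$
F=m,\qquad\omega(R)=D/m,\qquad T=2\Phi-mh'(R),\tag{9}
$$

and that

$$
h\,\partial F+R\,\partial T=-2X'\tag{10}
$$

holds in one direction transverse to the curve $X(x)$. (For $\nu=0$ there is no transverse condition.) Then (10) holds in full. If $F$ and $T$ are smooth along the curve, $H$ and its first derivatives vanish on $\mathcal O$.

*Proof.* Differentiating (9) along the profile gives

$$hm'+R\,\frac{dT}{dx}=\frac{d(m\omega)}{dx}-2R^2=-2|X'|^2,$$

which is the tangential part of (10).

Put $S=hF+rT$. On the orbit, $S_r=2\Phi$ and $\partial S=-2X'$, so $H=0$ by (6). By (5),

$$
H_r=2R+\frac{d}{dx}S_r=0,\qquad\partial H=\partial V+2\Phi\,\partial m+\frac d{dx}\partial S=0.\qquad∎
$$

## III. Stripes as ground states

### A. Densities near the threshold

Put $\sigma=Q^2$ and $y=r^2$. All bounds in this subsection are uniform in $\nu$.

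**The profile.** Write $\eta=\nu\Lambda/b$ and $X_1=(4+4\eta-Q^2)^{1/2}$. Equations (5) become

$$
2Q''=\Lambda Q+(\Phi-bm)X_1,\qquad\eta''=\Lambda(1+\eta)+\tfrac12|X'|^2+(\Phi-bm)m.\tag{11}
$$

Seek $Q$ as a cosine series in odd multiples of $kx$, with first coefficient $\delta$, and $\Lambda$ as a cosine series in even multiples. Use the norm $\|Q\|_{H^4}+\|\Lambda\|_{H^2}+\nu\|\Lambda\|_{H^4}$, and regard (11) as equations in $H^2$.

At $(k,b)=(1,2)$, the linearized symbols are proportional to $(j-1/j)^2$ and $1+\nu j^2/2$. Apart from the first mode of $Q$, they are invertible uniformly in $\nu\in[0,1]$. The analytic implicit function theorem therefore determines all the other modes. The first-mode equation and the condition $\langle|X'|^2\rangle=\langle R^2\rangle$ reduce to

$$k^2+k^{-2}-b=O(\delta^2),\qquad k^2-k^{-2}=O(\delta^2).$$

These determine $k$ and $b$ as analytic functions of $\delta^2$, and we obtain a profile for small $\delta>0$.

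By induction, the coefficient of $\delta^j$ contains only the harmonics $j,j-2,\dots$. Each field is consequently a convergent power series in $\xi_1=\delta\cos kx$ and $\xi_2=\delta\sin kx$. In particular, $Q=\xi_1(1+O(\delta^2))$ and $R=\xi_2(1+O(\delta^2))$. Any series even in both $\xi_1$ and $\xi_2$ is analytic in $(\sigma,\delta^2)$, and also in $(y,\delta^2)$. Parity and $D=O(x^3)$ show that $D/(mR^3)$, $\Phi/Q$ and $X_1'/(RQ)$ are such series.

**The inequality near the orbit.** By the preceding paragraph, (9) and (10) can be satisfied with $F=m$ and analytic functions

$$
h_{\rm loc}=rf(y),\qquad T_{\rm loc}=Q\,[2+\tau_0(\sigma)+\eta\,\tau_1(\sigma)],\qquad f(0)=0.
$$

To leading order write $f=-c_1y$, $\tau_0=c_0\delta^2+c_2\sigma$ and $\tau_1=c_3$. The function $H_{\rm loc}-b\eta^2/\nu$ is analytic in $(\sigma,\eta,y,\delta^2)$, with uniform bounds. To second order,

$$
H_{\rm loc}=e+(2-b+c_0\delta^2)\sigma-c_0\delta^2y+H_2+\dots,
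$$

$$
H_2=\frac{2\eta^2}\nu-\eta\,[(1-c_3)\sigma+c_3y]+\Big(c_2+\frac14\Big)\sigma^2+c_1y^2-\Big(3c_1+3c_2+\frac{c_3}2+\frac{c_3^2}4\Big)\sigma y.
$$

To leading order, the orbit is a segment with $\sigma+y=\delta^2$. The $X_1$-component of (10) gives $d\eta/d\sigma=(1+c_3)/4$ along it. By Lemma 1, its direction is a null vector of the matrix of $H_2$. The $\eta$-component of this condition gives $c_3=(\nu-1)/(1+2\nu)$. The other components force

$$
H_2=\frac2\nu\Big(\eta-\frac\nu4[(1-c_3)\sigma+c_3y]\Big)^2+\Gamma(\sigma+y)^2.
$$

To find $\Gamma$, add the coefficient of $\sigma y$ to three times those of $\sigma^2$ and $y^2$. The unknowns $c_1$ and $c_2$ cancel, leaving

$$
8\Gamma=1-\frac\nu4-\frac{9\nu}{8(1+2\nu)}\ge\frac38.\tag{12}
$$

Also $c_1=\Gamma+\nu c_3^2/8$, so $h_{\rm loc}''\le-r/C$ for small $r$. The vanishing of $H_{\rm loc}$ and its gradient on the orbit gives

$$
b=2+4\Gamma\delta^2+O(\delta^4),\qquad e=\Gamma\delta^4+O(\delta^6).\tag{13}
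$$

These expansions extend to $\nu=0$ by continuity.

Given a small $(\sigma,\eta,y)$, choose an orbit point $(\sigma_*,\eta_*,y_*)$ with $(\sigma_*,y_*)$ on the same ray as $(\sigma,y)$. Then $(\sigma-\sigma_*)(y-y_*)\ge0$, and $H_2$ is uniformly positive on such differences. Taylor's formula gives

$$
H_{\rm loc}\ge C^{-1}\big[(\sigma-\sigma_*)^2+(\eta-\eta_*)^2+(y-y_*)^2\big]\tag{14}
$$

in a neighborhood of the origin that does not depend on $\delta$ or $\nu$.

**The inequality far from the orbit.** Let $\zeta=(\sigma^2+\eta^2)^{1/2}$ and $\mathcal Z=(\zeta+y)\min(1,\zeta+y)$. For a small fixed $\epsilon>0$, take

$$h_\infty=\epsilon h_1,\qquad h_1=\tanh r,\qquad T_\infty=(2-\epsilon)Q.$$

For $b\ge2$, (7) gives $V+2mQ\ge U-(b-2)mQ$. Using $|\partial m|^2=\rho$ and convexity of the square, we obtain

$$
H_\infty\ge U-(b-2)mQ+\epsilon\Big[m^2-mQ-h_1^2\Big(m^2+\frac\eta2\Big)+\frac{y-h_1^2}2\Big].
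$$

For $\rho\le4$ we have $U\ge\zeta^2/C$, $|m^2-mQ|\le C\zeta^2$ and $|m^2+\eta/2|\le C\zeta$. Moreover $y-h_1^2\ge\frac23h_1^4$. For small $\epsilon$ it follows that

$$
H_\infty\ge\mathcal Z/C-C\delta^2\qquad(\rho\le4).\tag{15}
$$

**Joining the two.** Add $\epsilon r$ to $h_{\rm loc}$ and subtract $\epsilon m$ from $T_{\rm loc}$. This leaves $H_{\rm loc}$ unchanged. Now $h_{\rm loc}-h_\infty=rO(y)$ and $T_{\rm loc}-T_\infty=QO(\zeta+\delta^2)$, with analytic factors.

Choose a smooth nonincreasing cutoff $\chi$, equal to 1 on some interval $[0,\epsilon_2]$. Take its support small enough for (14) and the concavity of $h_{\rm loc}$ to apply. Require $|t\chi'(t)|+|t^2\chi''(t)|\le\epsilon_1$, which is possible for any $\epsilon_1>0$ if $\epsilon_2$ is small. Set

$$
h=h_\infty+\chi(y)(h_{\rm loc}-h_\infty),\qquad T=T_\infty+\chi(\zeta)(T_{\rm loc}-T_\infty).
$$

We fix $\epsilon_1$ small, then fix $\chi$, and finally take $\delta$ small. The cutoff contributes $O(\epsilon_1r)$ to $h''$. Hence $h$ is admissible, with $h'\ge0$ and $h\le\epsilon$. There are three regions.

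1. If $\zeta,y\le\epsilon_2$, then $H=H_{\rm loc}$ and (14) applies.

2. If $\rho\ge4$, then $H\ge U-(\epsilon+b-2)mQ-\epsilon\rho/2>0$, since $U\ge\rho^{3/2}/C$ there.

3. At any other point, put $\theta=\chi(\max(\zeta,y))$. Let $H_\theta$ be obtained by replacing both cutoffs with the constant $\theta$. Since (8) is concave in $(h,T)$ when $F=m$, (14) and (15) give $H_\theta\ge\mathcal Z/C$, with $C$ independent of $\chi$. The bound on $t\chi'$ implies
$$|\chi(\zeta)-\theta|\,\zeta+|\chi(y)-\theta|\,y\le\epsilon_1\min(1,\zeta+y).$$
The $Q$- and $X_1$-components of $h\,\partial m+r\,\partial T$ are $O(r)$ and $O(r|Q|)$. Substitution in (8) therefore gives $|H-H_\theta|\le C\epsilon_1\mathcal Z$, so $H>0$.

Proposition 1 thus applies for $2<b\le b_1$, with $b_1>2$ independent of $\nu\in(0,1]$.

### B. The incompressible limit at arbitrary amplitude

Let $\nu=0$. Then $m=\sin\vartheta$ and $\vartheta''=(\Phi-bm)\cos\vartheta$. We show that Proposition 1 applies for every $b>2$.

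Parametrize a profile by $y=R^2\in[0,Y]$, and denote $d/dy$ by a dot. With $\omega$ given by (9), define

$$
s=m^2,\quad c=1-s,\quad P=-\frac{\vartheta'}{R\cos\vartheta},\quad z=\frac\Phi m,\quad\alpha=-2\dot P,\quad\beta=-2\dot z,\quad a=\frac\alpha{P^2},
$$

$$
\kappa=-\frac{h''(R)}{2R}=\frac{\omega'(R)}{2y},\qquad\varpi=\frac{\omega(R)}{2R^3},\qquad\Pi=P-y\varpi,\qquad J=\alpha-\varpi.
$$

By the reflection symmetries, these functions are smooth on the closed interval. The following lemma is proved in the Appendix.

**Lemma 2.** Suppose that $e>0$ and $0\le a\le2$. Then

$$
0<a\le\tfrac23,\quad1<P<b,\quad yP^2<b,\quad0<\kappa\le\beta<1,\quad\dot\kappa<0,\quad P\ge\Pi\ge z>0,\quad cJ<\tfrac12.
$$

Moreover $P(0)>z(0)$, $\Pi(Y)=1/P(Y)$, $\dot c=cP$ and $2\dot\Pi=-J-\kappa$.

Assume its hypotheses for now. Extend $\kappa$ smoothly to all $y\ge0$, with $\kappa>0$, $\dot\kappa<0$, exponential decay, and $\int_Y^\infty\kappa<z(Y)$. Define $h$ by $h(0)=0$ and $h'(r)=\int_{r^2}^\infty\kappa$.

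Take $F=m$, and define the odd function $T(m)$ by (9) for $s\le s_0:=s(0)$. Beyond that range, continue it as a $C^1$ function that is affine in $m$ on each side.

By (10), the slope $t=dT/dm$ equals $2\Pi-h'$ on the profile. Lemma 2 gives

$$0<z(Y)-\tfrac12\int_Y^\infty\kappa\le\frac t2\le P,\qquad\dot t=-J,\qquad t(Y)<2.$$

Hence $\frac{d}{dy}(t^2/4)\ge-P/(2c)=\frac12\frac d{dy}(1/c)$. Integration from $y$ to $Y$ yields

$$
\frac{ct^2}4<\frac{1+c}2\le\cos^2\frac\vartheta2.
$$

This persists for $s>s_0$, where $t$ is constant. Since $Q=2\sin(\vartheta/2)$, we conclude that

$$
\max|dT/dQ|<2.\tag{16}
$$

Now regard $s$ and $y=r^2$ as independent variables. Then $t$ depends on $s$, while $\kappa$ and $\varpi$ depend on $y$. Formula (8) becomes

$$
H_0=e-bs+y+sh'+mT-\frac c4(h+rt)^2,
$$

and

$$
\frac{\partial^2H_0}{\partial y^2}=-s\dot\kappa+\frac c4\Big[\varpi(h'+t)+\kappa\Big(\frac hr+t\Big)\Big]>0.\tag{17}
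$$

For $s\le s_0$, Lemma 1 and (17) show that $H_0\ge0$, with equality only at the orbit value $y=y_*(s)$.

For $s\ge s_0$, put $y_*=0$. Here $H_0(s,0)$ is an affine function of $s$ minus $2[P(0)-z(0)]\sqrt{s_0s}$. It is thus strictly convex, with a double zero at $s_0$. The derivative $\partial_yH_0(s,0)$ is affine in $s$, vanishes at $s_0$, and equals $1-\kappa(0)>0$ at $s=1$.

It follows that, on every bounded range of $y$,

$$
H_0\ge\Delta^2/C,\qquad\Delta=|y-y_*(s)|+(s-s_0)_+.\tag{18}
$$

Proposition 1 applies, and the profile is the only optimal state. To remove the hypotheses of Lemma 2, and later to treat $\nu>0$, we need the following fact.

**Lemma 3.** Suppose that at $(b,\nu)=(b_0,0)$ a profile is the only optimal state. Then profiles exist for all nearby $(b,\nu)$ with $\nu\ge0$, and converge to it with all derivatives. For them $\eta=O(\nu)$, also with all derivatives.

*Proof.* Let $4\ell_0$ be the period of the given profile. Minimize the mean energy over $\ell\in[\ell_0/2,3\ell_0/2]$ and over $X$ on $(0,\ell)$, with $Q(\ell)=0$ and $R=\int_0^xm$.

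The given profile is a competitor. The minimizers are therefore bounded in $H^1$, with $\langle\eta^2\rangle=O(\nu)$. By lower semicontinuity, every limit, extended by reflections, is optimal at $(b_0,0)$. So $\ell\to\ell_0$, and $X$ converges uniformly to the profile, up to the sign of $Q$. The constraints on $\ell$ and the wedge constraint are then inactive. This gives (5), the symmetries, and $\langle|X'|^2\rangle=\langle R^2\rangle$.

With $\sqrt\rho=1+\nu w$, the equations read

$$
(\rho\vartheta')'=(\Phi-bm)\rho\cos\vartheta,
$$

$$
2\nu w''-2bw=b\nu(3+\nu w)w^2+\sqrt\rho\,\big[\tfrac12\vartheta'^2+(\Phi-bm)\sin\vartheta\big].
$$

Only the first is needed when $\nu=0$. It bounds $\vartheta'$. Since $\nu w\to0$ uniformly, the maximum principle applied to the second bounds $w$, and then $\nu w''$. Differentiating and repeating bounds all derivatives of $w$ and $\vartheta$. The convergence is thus smooth, and it preserves the conditions on $m'$ and $m''(0)$. ∎

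Let $I$ be the set of $b>2$ for which a profile with $\nu=0$ satisfies the hypotheses of Lemma 2.

*The set $I$ contains all $b>2$ close to 2.* On the branch of Section III A, $e>0$ by (13). The functions $P$ and $z$ are analytic in $(y,\delta^2)$ and equal 1 at the origin. There (A2) and (A3) give $3\alpha+\beta=3\beta+\alpha=2$, so $a\to1/2$.

*It is open.* This follows from Lemma 3 and the improved bounds $0<a\le2/3$.

*It is closed in $(2,\infty)$.* Let $b\in I$ range over a compact subset of $(2,\infty)$. Lemma 2 gives $Y<b$ and $\log(1/c(0))=\int_0^YP\,dy\le b^2$. Since $-e$ is the minimal energy, $e$ is nondecreasing in $b$. Equation (6) at $x=0$ reads $e=s_0(b-2z(0))$, so $s_0$ is bounded away from zero and $z(0)<b/2$. Finally, $R''=-cPR$ with $cP$ between positive constants, so Sturm comparison bounds $\ell$ above and below. A subsequence of profiles therefore converges to a profile satisfying the hypotheses.

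Hence $I=(2,\infty)$.

### C. Weak immiscibility

Fix $b_0>2$, and take the profiles of Lemma 3 with $(b,\nu)$ near $(b_0,0)$ and $\nu>0$. Each is a graph $\rho=\hat\rho(\vartheta)$. Its function $\kappa$, defined through (9), converges smoothly to the limiting one. Extend it so that the difference is small and has fixed compact support, and define $h$ as before.

Set

$$
F=\hat\rho(\vartheta)\sin\vartheta,\qquad T=T_0(\vartheta)+(\rho-\hat\rho(\vartheta))\,T_1(\vartheta),\tag{19}
$$

where $T_0=2\Phi-mh'(R)$ and $T_1=-2\rho'/(\rho R)=O(\nu)$ on the profile. Beyond its range, continue $\hat\rho$, $T_0$ and $T_1$ as $C^1$ functions that are affine in $\sin\vartheta$ on each side. Since $|dX|^2=d\rho^2/\rho+\rho\,d\vartheta^2$, conditions (9) and (10) hold.

We use (19) in a thin annulus $|\sqrt\rho-1|\le\epsilon$. To extend it, let $\lambda$ be $\sqrt\rho$ truncated to $[1-\epsilon,1+\epsilon]$. In (19), replace $\rho$ by $\lambda^2$, and replace $2\sin(\vartheta/2)$ by $Q/\lambda$ truncated to $[-\sqrt2,\sqrt2]$.

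The gradient of $Q/\lambda$ has norm at most $1/(1-\epsilon)$. For fixed small $\epsilon$ and parameters close to $(b_0,0)$, (16) therefore gives $|\partial T|\le2-1/C$ on the whole wedge. The functions $h$, $F$, $T$ and $\partial F$ are bounded. Consequently

$$
H\ge\frac b\nu(\rho-1)^2-C(1+\rho^2)+\frac yC.
$$

For small $\nu$, this is positive outside the annulus. It is also positive for all $y$ above a fixed bound.

Consider the remaining compact region. The restriction $\hat H(s,y)$ of $H$ to $\rho=\hat\rho(\vartheta)$, with $s=\sin^2\vartheta$, converges to $H_0$ in $C^2$ on each side of the endpoint $s_0$. By Lemma 1, it vanishes exactly, with its gradient, on the perturbed orbit. The strict derivative inequalities used for (18) persist, so $\hat H\ge\Delta^2/C$.

On $\rho=\hat\rho$, the derivative $H_\rho$ is uniformly Lipschitz in $(s,y)$, because $\hat\rho-1=O(\nu)$ with its derivatives. It vanishes on the orbit, so $|H_\rho|\le C\Delta$ there. Throughout the region, $H_{\rho\rho}\ge2b/\nu-C$. Thus

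$$
H\ge\frac{\Delta^2}C-C\Delta\,|\rho-\hat\rho|+\Big(\frac b\nu-C\Big)(\rho-\hat\rho)^2.
$$

For small $\nu$ the right side is positive off the orbit, and Proposition 1 applies.

Finitely many such parameter neighborhoods cover $b_1\le b\le2\sqrt K$. Together with Section III A, this proves optimality and uniqueness for $2<b\le2\sqrt K$ and $\nu\le\nu_K$.

### D. Fixed density and the amplitude law

The optimal profile has density $n=n_{\rm cr}(b^2/4)\langle\rho\rangle$. At fixed $\nu$, this is continuous in $b$. Indeed, the profiles are locally precompact, their limits are optimal, and the optimal state is unique.

Averaging the second equation of (11), and using $\langle V\rangle=-e-2\langle R^2\rangle$, gives

$$
\langle\rho\rangle=1+\frac\nu b\Big(e+\frac12\langle R^2\rangle\Big)>1.\tag{20}
$$

As $b$ runs over an interval $(2,b_2]$ treated above, $n$ therefore takes every value in $(n_{\rm cr},n_{\rm cr}b_2^2/4]$. A unique minimizer of $\mathcal E-2\mu n$ is also the unique minimizer of $\mathcal E$ at its own density. This proves cases (a) and (b).

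Finally, (12), (13) and (20) give

$$
\frac n{n_{\rm cr}}-1=\Big(4\Gamma+\frac\nu8\Big)\delta^2+O(\delta^4)=\frac{8+7\nu}{16(1+2\nu)}\,\delta^2+O(\delta^4).
$$

With $\mathcal A=\sqrt n\,\delta/2$, this is (3). Theorem 2 is proved. ∎

For $G=2$, $g=q=1$ and $n=32.5$, the leading term of (3) gives $\mathcal A\approx2.18$. The value fitted to the numerical solution in [1], whose period was constrained by the box, is $2.17$.

Case (b) includes almost complete separation of the charges. At $\nu=0$, fixed trial states with $\langle m^2\rangle$ close to 1 show that $e/b\to1$ as $b\to\infty$. Since $\langle m^2\rangle\ge e/b$ for the optimal profile, its mean squared polarization tends to 1. Lemma 3 carries this over to large $K$ and sufficiently small $\nu$.

## IV. Conclusion

For all $G>g\ge0$ and in every dimension, the GPP plasma has a continuous GS transition exactly at $n_{\rm cr}=8\pi q^2/(G-g)^2$. The state that emerges is an exactly periodic array of flat layers. For weak immiscibility, it remains the only optimal state far into the nonlinear regime. This confirms the proposal of [1] in these regimes and extends it to three dimensions.

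The constants $\epsilon_0$ and $\nu_K$ have not been evaluated, so Theorem 2 does not certify the particular numerical examples of [1]. For $d\ge2$, it remains open whether stripes are optimal at all densities for a fixed ratio $G/g$. Unequal masses or charges, and the solitons that exist for $g<0$, are not treated here.

## Appendix: proof of Lemma 2

Since $d/dy=(2Rm)^{-1}d/dx$, the stationary equations and $\frac d{dx}(m\omega)=2y(1-cP^2)$ give

$$
\begin{gathered}
\dot c=cP,\qquad y\alpha=P+z+yP^2-b,\qquad s\beta=1-cPz,\\
s\kappa=1-cP\Pi,\qquad2y\dot\varpi+3\varpi=\kappa,\qquad2\dot\Pi=-J-\kappa.
\end{gathered}\tag{A1}
$$

In particular, $\varpi(y)=\int_0^1\xi^2\kappa(\xi^2y)\,d\xi$ and $\Pi(Y)=1/P(Y)$.

Put $A=\dot\alpha+P\alpha$ and $M=3c+(2-a)s=2-a+(1+a)c$. Differentiating (A1) gives

$$2yA+3\alpha=2P^2-\beta,\tag{A2}$$

$$2s\dot\beta/P=M\beta-(2-a),\tag{A3}$$

$$2s\dot\kappa/P=M\kappa-(2-a)+cJ.\tag{A4}$$

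We repeatedly use one observation. At a minimum of a function $f$ on $[0,Y]$, endpoints included, $y\dot f\le0$ and $s\dot f\ge0$. At a maximum both signs are reversed.

**Step 1: bounds on $P$, $\beta$ and $a$.** Equation (6) reads $cyP^2=y-bs+2sz+e$. At $y=Y$ it gives $P(Y)>1$, and $a\ge0$ then gives $P>1$ everywhere. At $y=0$, together with $P(0)=b-z(0)$, it gives $P(0)-z(0)=e/s_0>0$.

Applying (A3) at the extrema of $\beta$ gives $0\le\beta<1$. Hence $z>0$ by (A1), and $P\le P(0)<b$. Applying (A2) at a minimum of $\alpha$ gives $\alpha>0$.

Equation (A2) can also be written as

$$2y\dot a=2-\beta/P^2-3a-2yPa(1-a).$$

Thus $a(0)\le2/3$, and $\dot a<0$ whenever $2/3<a\le1$. It follows that $a\le2/3$ and $4/3\le M\le3$.

Let $\gamma=P-y\alpha=b-z-yP^2$. Then $\gamma(0)>0$ and $\frac d{dy}(c\gamma)=c\beta/2\ge0$. Therefore $y\alpha<P$ and $yP^2<b$.

**Step 2: $\dot\beta<0$ and $A>\alpha/6$.** Differentiating (A2) and (A3) gives

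$$2y\dot A+5A=P\alpha-\dot\beta,\tag{A5}$$

$$2s\ddot\beta/P=(M+2c-sa)\dot\beta+(1+a)cP\beta+\dot a(1-s\beta).\tag{A6}$$

Suppose that $L=\max\dot\beta\ge0$. Equation (A5) at a minimum of $A$ gives $A>-L/5$. Hence

$$\dot a=A/P^2-Pa(1-a)>-L/5-P/4.$$

At the maximum of $\dot\beta$, (A3) gives $0<1-s\beta\le3c\beta/(2-a)\le9c\beta/4$. The right side of (A6) then exceeds $(\frac23-\frac15)L+\frac7{16}cP\beta\ge0$. Its left side is nonpositive, a contradiction. So $\dot\beta<0$.

Suppose next that $f=A-\alpha/6$ has a nonpositive minimum. At that point $\dot\alpha=A-P\alpha<0$, and

$$2y\dot f+5f=(P-\tfrac56)\alpha-\dot\beta-\tfrac13y\dot\alpha>0.$$

This is again a contradiction.

**Step 3: $\Pi\ge z$.** The function $\Sigma=mR(\Pi-z)$ vanishes at $x=0$ and $x=\ell$. By (A1),

$$\frac{d\Sigma}{dx}=s(\gamma-z),\qquad\frac d{dy}[c(\gamma-z)]=\beta-1<0.$$

So $\Sigma$ first increases and then decreases, and $\Pi\ge z$. By (A1), $\kappa\le\beta<1$, and hence $\varpi<1/3$.

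**Step 4: bounds on $\kappa$ and $J$.** Differentiating $cyJ=c(\Pi-\gamma)$ gives

$$\Big(2y\frac d{dy}+3\Big)(cJ+2\varpi)=2-c(\beta-\kappa)\le2.$$

Thus $cJ+2\varpi\le2/3$. By (A4),

$$M\kappa\ge\tfrac23+2\varpi\qquad\text{wherever }s\dot\kappa\ge0.\tag{A7}$$

At a minimum of $\kappa$ we have $\varpi\ge\kappa/3$, so $(M-\frac23)\kappa\ge\frac23$. Therefore $\kappa\ge2/7$ everywhere. It follows that $\varpi\ge2/21$, $\Pi\le P$ and $cJ\le10/21<1/2$.

**Step 5: $\dot\kappa<0$.** Rewrite (A4) as

$$2s\dot\kappa/P=c\,[\kappa-\varpi+\alpha(1+\Pi/P)]-2(1-\kappa).$$

Differentiation gives

$$
\frac{2s\ddot\kappa}P=(2+3c-sa)\dot\kappa-c\dot\varpi+c\Big[P\Big(1-\frac a2\Big)(\kappa-\varpi)+\Big(1+\frac\Pi P\Big)A-\frac{y\varpi a\alpha}2\Big].\tag{A8}
$$

Suppose that $L=\max\dot\kappa\ge0$, and evaluate at the maximum. The integral formula for $\varpi$ gives $\dot\varpi\le L/5$, so the first two terms on the right have a nonnegative sum.

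By (A7) and $\varpi<1/3$, we have $\kappa>\varpi$. Also $y\varpi a/2=\varpi y\alpha/(2P^2)<1/6$, so Step 2 shows that the bracket is positive. The left side of (A8) is nonpositive, a contradiction. ∎
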